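# The exact cost of swap steps in pairwise Frank–Wolfe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known convergence bounds for the pairwise Frank–Wolfe algorithm lose a factor $3N!+1$ to "swap steps", where $N$ is the number of atoms. We replace this factor by $N+1$, give a rate independent of $N$, and prove matching lower bounds. For smooth convex objectives, the worst-case iteration complexity of the unmodified algorithm is
$$\Theta\Big(\frac{LD^2}{\varepsilon}\,\min\Big\{N,\frac{LD^2}{\varepsilon}\Big\}\Big).$$
For strongly convex objectives on polytopes with joint condition number $\kappa\ge N$, it is $\Theta(N\kappa\log(1/\varepsilon))$. In particular, the dimension-free worst-case rate is $\Theta(1/\sqrt t)$, which is slower than that of the original Frank–Wolfe method. The lower bounds hold for Euclidean projection onto a simplex, starting at a vertex, under every tie-breaking rule.

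## 1. The problem

Let $\mathcal A$ be a bounded set of *atoms* in a Hilbert space, and let $\mathcal C=\operatorname{conv}\mathcal A$ have diameter $D>0$. Let $f$ have an $L$-Lipschitz gradient on $\mathcal C$, with $L>0$. Put $M=LD^2$ and $f^*=\inf_{\mathcal C}f$. We assume that the linear minimizations below are attained.

**Pairwise Frank–Wolfe (PFW)** maintains a convex combination $x_t=\sum_v\alpha_t(v)v$ with active set $S_t=\{v:\alpha_t(v)>0\}$. It starts at a single atom. At iteration $t$ it chooses a *Frank–Wolfe atom* and an *away atom*,
$$s_t\in\arg\min_{v\in\mathcal A}\langle\nabla f(x_t),v\rangle,\qquad a_t\in\arg\max_{v\in S_t}\langle\nabla f(x_t),v\rangle .$$
It then moves weight $\gamma_t\in[0,\alpha_t(a_t)]$ from $a_t$ to $s_t$. Write
$$d_t=s_t-a_t,\qquad g_t=-\langle\nabla f(x_t),d_t\rangle,\qquad h_t=f(x_t)-f^*.$$
The quantity $g_t\geq0$ is the *strong Wolfe gap*. For convex $f$ we have $h_t\le g_t$.

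We allow either exact line search on $[0,\alpha_t(a_t)]$ or the short step
$$\gamma_t=\min\{\alpha_t(a_t),\ g_t/(L\|d_t\|^2)\}.$$
If $g_t=0$, we set $\gamma_t=0$. For $f(x)=\frac12\|x-z\|^2$ and $L=1$ the two rules coincide, and PFW is the 1974 algorithm of Mitchell, Dem'yanov and Malozemov [1].

A step is *good* if $\gamma_t<\alpha_t(a_t)$. Any other step empties $a_t$. It is a *drop step* if $s_t$ was already active, and a *swap step* otherwise. Good steps guarantee progress, and drop steps shrink the active set. Swap steps do neither.

### Previous results

For finite $\mathcal A$ and $\mu$-strongly convex $f$, let $W$ be the pyramidal width of $\mathcal A$, and put $\kappa=LD^2/(\mu W^2)\geq 1$. Lacoste-Julien and Jaggi [2] proved
$$h_t\le \frac{g_t^2}{2\mu W^2}. \tag{1}$$
They deduced [2, Theorem 1] that PFW satisfies
$$h_t\le h_0\exp\Big(-\frac{t}{4\kappa\,(3|\mathcal A|!+1)}\Big).$$
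Their $O(1/t)$ bound for convex objectives loses the same factorial. They left the problem open, writing that they "cannot provide a satisfactory bound on the number of the problematic swap steps".

To my knowledge, this remains the best general guarantee for PFW. The obstacle is discussed in the monograph [3], and the factorial bound is still used in November 2026 [4]. It gives nothing for infinite atom sets, as emphasized in [5].

Later work avoids the obstacle by changing the algorithm. It blends in local steps [5], reuses a gradient over several steps [6], or caps the number of consecutive swaps [7].

The general $\Omega(M/\varepsilon)$ lower bound for Frank–Wolfe methods [8] applies to PFW. I know of no earlier lower bound showing that swap steps cost more than a constant factor.

## 2. Results

Let $N$ be any upper bound on the sizes of the active sets. One may take $N=|\mathcal A|$, and $N=\infty$ is allowed. Define
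$$k(t)=\max\Big\{\Big\lfloor\frac t{N+1}\Big\rfloor,\ \Big\lfloor\sqrt{t/2}\Big\rfloor\Big\}.$$

**Theorem 1 (upper bounds).** Every run of PFW satisfies the following, where $t\ge2$ in (a)–(c).

- **(a)** Without assuming convexity, $\min_{i<t}g_i\le\sqrt{2Mh_0/k(t)}$.
- **(b)** If $f$ is convex, then $h_t\le 4M/k(t)$.
- **(c)** If $f$ is strongly convex and $\mathcal A$ is finite, then $h_t\le h_0(1+1/\kappa)^{-k(t)}$.
- **(d)** Suppose that $f$ is convex and $h_t\le\nu g_t^{\,r}$ along the run, with $1\le r\le2$. For $0<\varepsilon\le M$, put
$$E=2+\sum_{0\le j<\log_2(M/\varepsilon)}\big(1+8\nu M(2^j\varepsilon)^{r-2}\big).$$
Then $g_t\le\varepsilon$ for some $t\le E(\min\{E,N\}+1)$.

Part (d) applies to every convex $f$ with $r=\nu=1$, giving $E=O(M/\varepsilon)$.

It also applies when $\mathcal A$ is the vertex set of a polytope and $f$ satisfies a Hölderian error bound $\operatorname{dist}(x,\arg\min_{\mathcal C}f)\le c(f(x)-f^*)^\vartheta$ on $\mathcal C$, with $0\le\vartheta\le1/2$. By [9, Lemma 3.6], we can then take $r=1/(1-\vartheta)$ and $\nu=(c/W)^r$. This gives $E=O(\varepsilon^{-(1-2\vartheta)/(1-\vartheta)})$ for $\vartheta<1/2$, and $E=O(\log(1/\varepsilon))$ for $\vartheta=1/2$.

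**Theorem 2 (lower bound).** Let $1\le m\le K$ and $T\ge0$ be integers. There are a Euclidean simplex with $4m+7$ vertices, a starting vertex, and an objective $f(x)=\frac12\|x-z\|^2$ such that
$$D\le400,\qquad W\ge\frac1{200\sqrt K},\qquad h_0\le\frac1{100K},$$
and every run of PFW, however ties are broken, satisfies
$$h_t\ \ge\ \frac{10^{-13}}K\,e^{-t/(mK)}\ \ge\ 10^{-11}h_0\,e^{-t/(mK)}\qquad(0\le t\le T).$$

**Corollary 3 (complexity of PFW).** Consider instances with at most $N$ atoms, where $11\le N\le\infty$. All implied constants and thresholds below are absolute.

1. For convex $f$ and sufficiently large $M/\varepsilon$, the worst-case number of iterations needed to reach $h_t\le\varepsilon$ is
$$\Theta\big((M/\varepsilon)\min\{N,M/\varepsilon\}\big).$$
2. Consider strongly convex polytope instances with condition number at most $\kappa$, where $\kappa$ is sufficiently large and $N\le\kappa$. For sufficiently small $\varepsilon$, the worst-case number of iterations needed to reach $h_t\le\varepsilon h_0$ is
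$$\Theta\big(N\kappa\log(1/\varepsilon)\big).$$
For $N>\kappa$, it lies between $\Omega(\kappa^2\log(1/\varepsilon))$ and $O(\kappa^2\log^2(1/\varepsilon))$.

I do not close the logarithmic gap in the last case. The constants in Theorem 2 are not optimized.

For comparison, the original Frank–Wolfe method needs $O(M/\varepsilon)$ iterations in the convex case [8]. The away-step method needs $O(\kappa\log(1/\varepsilon))$ in the strongly convex case [2]. Thus PFW can be slower than both by an unbounded factor.

### Origin of the method

The upper bound uses the restart accounting of Kerdreux, d'Aspremont and Pokutta [9]. They divide a run into stages according to the size of the strong Wolfe gap. Within a stage, a primal bound $h\le\nu g^r$ limits the number of productive steps, and the active set limits the number of other steps.

We apply this accounting to blocks of steps, with restarts occurring only in the analysis. The added ingredient is that a recent Frank–Wolfe atom cannot become the away atom until the gradient has changed by an amount proportional to the gap. A related idea underlies [6], where the algorithm is modified to hold the gradient fixed.

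## 3. Proof of the upper bounds

**Lemma 4.** Every step satisfies
$$f(x_t)-f(x_{t+1})\ge\frac{g_t}2\min\{\gamma_t,g_t/M\}.$$
Every good step satisfies $\gamma_t\ge g_t/M$.

*Proof.* We may assume $g_t>0$. By smoothness, a feasible step of size $\gamma$ decreases $f$ by at least $\gamma g_t-\frac12L\gamma^2\|d_t\|^2$. For the short step, this is at least $\gamma_tg_t/2$. For exact line search, compare with the feasible step $\gamma=\min\{\gamma_t,g_t/M\}$. This proves the first claim.

The second claim is immediate for the short step. For exact line search, the derivative of $\gamma\mapsto f(x_t+\gamma d_t)$ is at most $-g_t+M\gamma$. This derivative is nonnegative at any minimizer smaller than $\alpha_t(a_t)$. ∎

Partition the run into consecutive *epochs*. An epoch starting at iteration $p$ ends with the first iteration $q\ge p$ such that
$$\text{step }q\text{ is good,}\qquad\text{or}\qquad a_q\in\{s_p,\dots,s_{q-1}\}.$$

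**Lemma 5.** The epoch contains at most $|S_p|+1$ iterations, and $|S_{q+1}|\le|S_p|+1$. With $G=\min_{p\le t\le q}g_t$,
$$f(x_p)-f(x_{q+1})\ge\frac{G^2}{2M}. \tag{2}$$

*Proof.* Consider a step $t$ of the epoch that does not end it. The atom $a_t$ is active and has received no weight during the epoch, so $a_t\in S_p$. The step empties $a_t$. An emptied atom can become active again only by being chosen as a Frank–Wolfe atom. The away atoms of these steps are therefore distinct, and there are at most $|S_p|$ such steps.

None of these steps enlarges the active set. The final step adds at most one atom.

We next show that
$$\sum_{t=p}^q\gamma_t\ge G/M. \tag{3}$$
If step $q$ is good, this follows from Lemma 4. Otherwise $a_q=s_i$ for some $p\le i<q$. The choice of $s_i$ gives $\langle\nabla f(x_i),s_i-s_q\rangle\le0$. Hence
$$G\le g_q=\langle\nabla f(x_q),s_i-s_q\rangle\le\langle\nabla f(x_q)-\nabla f(x_i),s_i-s_q\rangle\le LD\|x_q-x_i\|\le M\sum_{t=i}^{q-1}\gamma_t .$$
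This proves (3). By Lemma 4, the total decrease during the epoch is at least
$$\frac G2\sum_{t=p}^q\min\{\gamma_t,G/M\}\ \ge\ \frac G2\min\Big\{\sum_{t=p}^q\gamma_t,\ G/M\Big\}=\frac{G^2}{2M}.\qquad∎$$

**Proof of Theorem 1.** Epoch $k$ starts with at most $\min\{k,N\}$ active atoms. The first $k$ epochs therefore take at most
$$k(\min\{k,N\}+1) \tag{4}$$
iterations. Thus at least $k(t)$ epochs are complete after $t$ iterations.

Let $G_k$ be the smallest gap in epoch $k$. Let $\hat h_k$ be the error after that epoch, with $\hat h_0=h_0$. The errors are nonincreasing, and (2) gives
$$\hat h_{k-1}-\hat h_k\ge G_k^2/(2M). \tag{5}$$

(a) Sum (5) over the first $k(t)$ epochs.

(b) The first away atom has weight one. Both step rules therefore give $h_1\le h_0-g_0+M/2\le M/2$, so $\hat h_1\le M/2$.

Since $\hat h_k\le G_k$, inequality (5) gives $\varphi(\hat h_{k+1})\le\hat h_k$, where $\varphi(y)=y+y^2/(2M)$ is increasing for $y\geq0$. For $k\ge1$,
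$$\varphi\Big(\frac{4M}{k+1}\Big)=\frac{4M(k+3)}{(k+1)^2}\ge\frac{4M}k .$$
Induction gives $\hat h_k\le4M/k$.

(c) By (1) and monotonicity, $G_k^2\ge2\mu W^2\hat h_k$. Thus (5) gives $\hat h_{k-1}\ge(1+1/\kappa)\hat h_k$.

(d) Since $\hat h_1\le M/2$, inequality (5) gives $G_k\le M$ for all $k\ge2$.

Fix $w>0$ and consider the epochs with $G_k\in(w,2w]$. After the first of them, the error is at most $\nu(2w)^r$. Each later one decreases the error by at least $w^2/(2M)$. There are therefore at most $1+8\nu Mw^{r-2}$ such epochs.

Sum this bound over $w=2^j\varepsilon<M$, $j\ge0$. At most $E-2$ epochs after the first have $G_k>\varepsilon$. Hence one of the first $\lfloor E\rfloor$ epochs contains a gap at most $\varepsilon$. Now apply (4). ∎

## 4. Proof of the lower bound

The construction first makes PFW deposit a tiny weight on each of $m$ atoms, called *slots*. It does this by filling a slot and then draining it almost completely. The run then enters a slowly decaying oscillation. In every half-period, PFW must swap all $m$ tiny weights, one at a time, before taking two good steps.

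### 4.1 The instance

Set
$$\lambda=\frac1{100},\quad \beta=\frac1{100K},\quad \omega=\frac{\beta}{2\cdot10^4},\quad J=2m+1,\quad \tau=\frac{e^{-\beta(T+K)}}{4m}.$$
Then $\beta\le0.01$ and $m\tau\le1/4$.

Throughout, $\sigma\in\{0,1\}$ and $1\le i\le m$. We work in a Euclidean space with orthonormal basis
$$w_+,\,w_-,\qquad u_0,\,u_1,\,u_*,\qquad e_{\sigma,i},\qquad c_1,\dots,c_{J+1},\qquad y_1,\dots,y_J .$$
A triple $(X_0,X_1,X_*)$ denotes the vector $X_0u_0+X_1u_1+X_*u_*$.

Put $Z_0=(0,4-\beta/2,1)$. For $1\le j\le J$, define $Y_j$, $Z_j$ and $\Delta_j=Y_j-Z_{j-1}$ by the following table.

| $j$ | $Y_j$ | $Z_j$ | $\Delta_j$ |
|---|---|---|---|
| $1$ | $(-6,6,-4)$ | $(-2,2,0)$ | $(-6,2+\beta/2,-5)$ |
| odd, $1<j<J$ | $(-6,6,-4)$ | $(-2,2,0)$ | $(-4-\tau,8+\tau,-4+3\tau)$ |
| even | $(2,-6,4-4\tau)$ | $(-2+\tau,-2-\tau,-3\tau)$ | $(4,-8,4-4\tau)$ |
| $J$ | $(-12,12,-\tau/2)$ | $(0,0,-\tau/2)$ | $(-10-\tau,14+\tau,5\tau/2)$ |

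Inspection gives
$$\|Y_j\|,\ \|Z_j\|,\ \|\Delta_j\|\le20,\qquad\langle Z_j-Y_j,\Delta_j\rangle<0. \tag{6}$$
Define $H_j=4-(j+1)\beta/2$ for $0\le j\le J$, and set
$$\rho_1=2,\qquad \rho_{j+1}=\sqrt{H_j-\lambda^2\langle Y_j,\Delta_j\rangle}\quad(1\le j\le J).$$
Since $m\le K$, we have $H_j\in[3.98,4]$. Hence $\rho_j^2\in[3.94,4.04]$ and $\rho_j\in[1.98,2.01]$.

The atoms are listed below. Each has a cost, which we will absorb into the target $z$.

| Type | Atom | Cost |
|---|---|---|
| source | $B_\pm=\sqrt\beta\,w_\pm$ | $4-10^4$ |
| hub | $Q_\sigma=u_\sigma/\lambda$ | $0$ |
| slot | $P_{\sigma,i}=(u_\sigma+u_*+e_{\sigma,i})/\lambda$ | $0$ |
| loader, $1\le j\le J$ | $R_j=\rho_{j+1}c_{j+1}-\rho_jc_j+\lambda\Delta_j+\lambda y_j$ | $-\lambda^2$ |
| flipper | $F_\sigma=(-1)^\sigma\big(-4c_{J+1}+12\lambda(u_0-u_1)\big)$ | $0$ |

There are $4m+7$ atoms. Each has norm at most $200$, so $D\le400$. We call hubs and slots *cells*. The cells with index $\sigma$ form *side $\sigma$*.

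**Lemma 6.** The atoms are affinely independent, and $W\ge1/(200\sqrt K)$.

*Proof.* Let $V=\sum_v\chi_vv$, where $\sum_v\chi_v=0$, and put $b=\sqrt K\|V\|$. Applying Cauchy–Schwarz to the coordinates $y_j$, $w_\pm$ and $e_{\sigma,i}$ gives
$$\sum_j|\chi_{R_j}|\le174b,\qquad|\chi_{B_+}|+|\chi_{B_-}|\le15b,\qquad\sum_{\sigma,i}|\chi_{P_{\sigma,i}}|\le0.02b .$$
The coordinate $y_J$ gives $|\chi_{R_J}|\le100\|V\|$. The coordinate $c_{J+1}$ then gives $|\chi_{F_0}-\chi_{F_1}|\le51b$. The coordinate $u_\sigma$ gives
$$100|\chi_{Q_\sigma}|\le(1+100\cdot0.02+0.2\cdot174+0.12\cdot51)\,b\le44b .$$
The coefficients of all non-flippers thus have total absolute value at most $190b$. Since the coefficients sum to zero, $|\chi_{F_0}+\chi_{F_1}|\le190b$. Using $|p|+|q|=\max\{|p+q|,|p-q|\}$, we obtain
$$\|\chi\|_1\le400\sqrt K\,\|V\|.$$
This proves affine independence.

The difference of two convex combinations with disjoint supports has $\|\chi\|_1=2$. Disjoint faces of the simplex are therefore at distance at least $1/(200\sqrt K)$. By Peña and Rodríguez [10], $W$ equals the minimum of $\operatorname{dist}(\mathcal F,\operatorname{conv}(\mathcal A\setminus\mathcal F))$ over the nonempty proper faces $\mathcal F$. ∎

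By affine independence, there is a vector $\zeta$ such that $\langle\zeta,v\rangle-\operatorname{cost}(v)$ is the same for all atoms. Define
$$U^0=2c_1+\lambda(Z_0-5000u_1),\qquad z=-\omega(U^0+\zeta),\qquad f(x)=\tfrac12\|x-z\|^2 .$$
The starting vertex is $B_+$.

### 4.2 The dynamics in normalized coordinates

For the current iterate $x$, put
$$U=x/\omega+U^0,\qquad\operatorname{val}(v)=\langle U,v\rangle+\operatorname{cost}(v).$$
Then $\langle\nabla f(x),v\rangle$ equals $\omega\operatorname{val}(v)$ plus a term independent of $v$.

Call weight $\omega$ one *unit*. Moving $\theta$ units from $a$ to $s$ adds $\theta(s-a)$ to $U$. It lowers $\operatorname{val}(a)-\operatorname{val}(s)$ by $\theta\|s-a\|^2$. PFW therefore acts as follows:

> Choose an active atom of highest value and an atom of lowest value. Transfer weight until their values are equal or the first atom is empty.

Write $C_j=\langle U,c_j\rangle$, and let $X=(X_0,X_1,X_*)$ be the $(u_0,u_1,u_*)$-component of $U/\lambda$. Define the *load* of a cell $v$ to be $\alpha(v)/(\omega\lambda^2)$. Direct substitution gives
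$$\begin{aligned}
\operatorname{val}(B_\pm)&=4+2\cdot10^4\big(\alpha(B_\pm)-\tfrac12\big),\\
\operatorname{val}(Q_\sigma)&=X_\sigma,\\
\operatorname{val}(P_{\sigma,i})&=X_\sigma+X_*+\operatorname{load}(P_{\sigma,i}),\\
\operatorname{val}(R_j)&=\rho_{j+1}C_{j+1}-\rho_jC_j+\lambda^2\langle X,\Delta_j\rangle+\lambda^2\big(\alpha(R_j)/\omega-1\big),\\
\operatorname{val}(F_\sigma)&=(-1)^\sigma\big(-4C_{J+1}+12\lambda^2(X_0-X_1)\big).
\end{aligned}\tag{7}$$
We use three consequences repeatedly.

- Taking $\theta$ units from a source lowers its value by $\beta\theta$. A source with positive value has positive weight.
- Adding load $\ell$ to a cell on side $\sigma$ raises $X_\sigma$ by $\ell$. If the cell is a slot, it also raises $X_*$ by $\ell$.
- Moving load $\ell$ between cells on opposite sides lowers their value difference by $2\ell$ if both are hubs, and by $4\ell$ otherwise.

### 4.3 The first two steps

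Initially $X=Z_0-(0,5000,0)$, $C_1=2$, and all other $C_j$ vanish. The sources have values $4\pm10^4$. All cells have values above $-5000$. All loaders and flippers have values above $-15$.

The first step therefore goes from $B_+$ to $B_-$. It leaves each with weight $1/2$ and value $4$.

The second step goes from either source to $Q_1$, which is now the unique atom of lowest value. Moving half a unit, which is load $5000$, makes both values equal to $4-\beta/2=H_0$. This is therefore the step taken. Afterwards $X=Z_0$, and the other source still has value $4$.

### 4.4 Loading the slots

For $0\le j\le J$, say that the run is in *state $j$* if all of the following hold.

- $X=Z_j$ and $C_{j+1}=\rho_{j+1}$, and all other coordinates $C_l$ vanish.
- The source values are $H_j$ and $H_j+\beta/2$, in either order.
- Each of $R_1,\dots,R_j$ holds one unit. The other loaders and both flippers are empty.
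- Exactly $\lfloor j/2\rfloor$ slots on side $0$ have load $\tau$. If $j<J$ is odd, one further slot on side $0$ has load $4$. All other slots are empty.
- The total load is $5000$. The hub $Q_0$ is empty for $j<J$ and has load $12$ for $j=J$.

The first two steps reach state $0$.

**Lemma 7.** For $1\le j\le J$, PFW passes from state $j-1$ to state $j$ in two steps.

*Proof.* **First step.** In state $j-1$, equations (6) and (7) give $\operatorname{val}(R_j)\in[-4.1,-3.9]$. If $j>1$, they also give
$$3.9\le\operatorname{val}(R_{j-1})=H_{j-1}+\lambda^2\langle Z_{j-1}-Y_{j-1},\Delta_{j-1}\rangle<H_{j-1}. \tag{8}$$
Every other loader and both flippers have values in $[-0.05,0.05]$.

If $j>1$, all cell values lie in $[-3,3]$. If $j=1$, all cell values are nonnegative, and the only active cell has value $H_0$.

Thus the away atom is the higher source, and the Frank–Wolfe atom is $R_j$. Moving one unit gives
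$$X=Y_j,\qquad C_j=0,\qquad C_{j+1}=\rho_{j+1}.$$
The source then has value $H_{j-1}+\beta/2-\beta=H_j$. The loader has value $\rho_{j+1}^2+\lambda^2\langle Y_j,\Delta_j\rangle=H_j$. The values agree, so PFW moves exactly one unit.

**Second step.** Every atom other than a cell now has value in $[-4.1,4.1]$ if $j<J$, and in $[-8.1,8.1]$ if $j=J$. The cell values are as follows.

| $j$ | $Q_0$ | $Q_1$ | slot on side $0$ with load $\ell$ | slot on side $1$ |
|---|---|---|---|---|
| odd, $j<J$ | $-6$ | $6$ | $-10+\ell$ | $2$ |
| even | $2$ | $-6$ | $6-4\tau+\ell$ | $-2-4\tau$ |
| $J$ | $-12$ | $12$ | $-12-\tau/2+\ell$ | $12-\tau/2$ |

If $j<J$ is odd, side $0$ still has an empty slot. PFW moves load $16/4=4$ from $Q_1$ to one such slot.

If $j$ is even, the away atom is the slot with load $4$, and the Frank–Wolfe atom is $Q_1$. PFW moves load $(16-4\tau)/4=4-\tau$, leaving load $\tau$ in the slot.

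If $j=J$, every slot on side $0$ has load $\tau$, so its value exceeds that of $Q_0$. PFW moves load $24/2=12$ from $Q_1$ to $Q_0$.

In each case the away atom has enough load, and the step gives $X=Z_j$. The run is in state $j$. ∎

The computation in (8) also shows that, in state $J$,
$$3.9\le\operatorname{val}(R_J)<H_J. \tag{9}$$

### 4.5 The slow oscillation

Starting from state $J$, we divide the run into rounds $n=0,1,\dots$. At the start of round $n$, let
$$\sigma=n\bmod2,\qquad H=\max_\pm\operatorname{val}(B_\pm),\qquad\xi=4(-1)^\sigma C_{J+1}.$$
We maintain four invariants.

- **(I1)** $X=(0,0,-\tau/2)$. Every slot on side $\sigma$ has load $\tau$, and the other slots are empty. Every loader holds one unit, and $C_1=\dots=C_J=0$.
- **(I2)** The total load is $5000$, and side $0$ carries load $12+m\tau+3(C_{J+1}-\rho_{J+1})$.
- **(I3)** Both source values are positive, and $3e^{-\beta n}\le H\le4$.
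- **(I4)** $0.99H\le\xi\le2.04H$. If $n\ge1$, then also $\xi<H$.

State $J$ satisfies these invariants with $n=0$.

**Lemma 8.** Suppose that the invariants hold at the start of round $n<T+K$. The next $m+2$ steps are:

1. a good step moving $\theta\in[0.12H,0.19H]$ units from a source to $F_\sigma$;
2. $m$ swap steps between slots;
3. a good step from $Q_\sigma$ to $Q_{1-\sigma}$.

After these steps, the invariants hold for $n+1$.

*Proof.* Keep $H$ fixed at its value at the start of the round. By (I3) and the choice of $\tau$, we have $m\tau\le H/4$. While $\|X\|\le4H$ and the loader weights are unchanged, equations (6) and (7) give
$$|\operatorname{val}(R_j)|\le0.01H\quad(j<J),\qquad|\operatorname{val}(R_J)|\le0.6H\quad\text{if }|C_{J+1}|\le H/4. \tag{10}$$

**The source step.** At the start of the round, $\operatorname{val}(F_\sigma)=-\xi\le-0.99H$ and $\operatorname{val}(F_{1-\sigma})=\xi$. All cells have values in $[-\tau/2,\tau/2]$.

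If $n\ge1$, then (I4) and (10) show that the away atom is a source of value $H$ and that the Frank–Wolfe atom is $F_\sigma$. The same holds for $n=0$, because $F_1$ is then inactive and $R_J$ satisfies (9).

The amount that equalizes the two values is
$$\theta=\frac{H+\xi}{16+288\lambda^2+\beta}\in[0.12H,\,0.19H].$$
The resulting source value $H-\beta\theta$ is positive. The move is therefore feasible and is a good step. It gives
$$X_\sigma=12\theta,\qquad X_{1-\sigma}=-12\theta,\qquad X_*=-\tau/2 .$$

Let $H'$ be the larger source value after this step, and let $\xi'=-4(-1)^\sigma C_{J+1}$, using the new $C_{J+1}$. Equality of the two values reads
$$\xi'+288\lambda^2\theta=H-\beta\theta .$$
Since $(288\lambda^2+\beta)\theta\le0.01H$, we obtain
$$0.99H\le\xi'<H-\beta\theta\le H'\le H. \tag{11}$$
Moreover, $H'\ge(1-0.19\beta)H\ge e^{-\beta}H$. Moves between cells change neither the source values nor $C_{J+1}$. Thus (I3) and (I4) will hold for the next round.

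**The swaps.** Suppose that $i\le m$ slot loads have been swapped from side $\sigma$ to side $1-\sigma$. Then $X_*=-\tau/2$ and
$$X_\sigma=-X_{1-\sigma}=12\theta-i\tau\ge1.44H-H/4>H .$$
Also $\|X\|\le4H$, and $|C_{J+1}|\le H/4$ by (11). The flippers satisfy
$$\operatorname{val}(F_\sigma)=-\operatorname{val}(F_{1-\sigma})=\xi'+24\lambda^2X_\sigma\in(0,H).$$
Together with (10), this shows that every atom other than a cell has value in $[-H,H]$. The cell values are as follows.

| | slot with load $\tau$ | hub | empty slot |
|---|---|---|---|
| side $\sigma$ | $X_\sigma+\tau/2$ | $X_\sigma$ | $X_\sigma-\tau/2$ |
| side $1-\sigma$ | $-X_\sigma+\tau/2$ | $-X_\sigma$ | $-X_\sigma-\tau/2$ |

If $i<m$, the away atom is a loaded slot on side $\sigma$, and the Frank–Wolfe atom is an empty slot on side $1-\sigma$. Equalizing their values would require load $(2X_\sigma+\tau)/4>\tau$. The step is therefore a swap. By induction, all $m$ swaps occur.

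**The hub step.** After the swaps, $Q_{1-\sigma}$ is the unique atom of lowest value. Equalizing the hubs requires moving load $12\theta-m\tau$. We check that $Q_\sigma$ has more than this much.

With this move, the total load crossing from side $\sigma$ during the round would be $12\theta$. The load of side $0$ would change by $-12(-1)^\sigma\theta$, while $C_{J+1}$ has changed by $-4(-1)^\sigma\theta$. The formula in (I2) would thus be preserved.

Since $|C_{J+1}|\le1$, that formula puts the load of side $0$ between $2$ and $10$. The total load is $5000$, and the slots together carry at most $1/4$. Both hubs would therefore have positive load after the move.

It follows that $Q_\sigma$ is active and is the away atom, and that the equalizing move is a good step. This step restores $X=(0,0,-\tau/2)$, so (I1) and (I2) hold for round $n+1$. ∎

The argument covers every possible choice among tied atoms.

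### 4.6 The remaining error

A step that equalizes two values by moving $\theta$ units decreases $f$ by exactly $\frac12\omega^2\theta^2\|s-a\|^2$. In the source step of round $n$, we have $\|s-a\|^2\ge16$ and $\theta\ge0.36e^{-\beta n}$. That step therefore decreases $f$ by at least $\omega^2e^{-2\beta n}$.

Fix $t\le T$ and put $n_0=\lceil t/m\rceil\le T$. Each round takes $m+2$ iterations, so rounds $n_0,\dots,n_0+K-1$ all start at or after iteration $t$. Lemma 8 covers all of them, and their indices are at most $t/m+K$.

The error $h_t$ is at least the total decrease still to come. Hence
$$h_t\ \ge\ K\omega^2e^{-2\beta(t/m+K)}=\frac{e^{-0.02}}{4\cdot10^{12}K}\,e^{-t/(50mK)}\ \ge\ \frac{10^{-13}}K\,e^{-t/(mK)} .$$
Finally, $h_0\le g_0=2\cdot10^4\,\omega=1/(100K)$. Together with Lemma 6, this proves Theorem 2. ∎

## 5. Proof of Corollary 3

**Upper bounds.** In the convex case, $\lceil4M/\varepsilon\rceil$ epochs suffice. In the strongly convex case, $\lceil\kappa\log_2(1/\varepsilon)\rceil$ epochs suffice, since $(1+1/\kappa)^\kappa\ge2$. Substituting these counts into (4) gives all the stated upper bounds.

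**Convex lower bound.** The behavior of PFW is invariant under rescaling space and the objective, so only the ratio $q=M/\varepsilon$ matters. Apply Theorem 2 with
$$K=\lfloor q/10^{19}\rfloor,\qquad m=\min\{K,\lfloor(N-7)/4\rfloor\},\qquad T=mK .$$
The instance has at most $N$ atoms and $LD^2\le160000$. For all $t\le mK$,
$$h_t\ge\frac{10^{-13}}{eK}>\frac{LD^2}{q}.$$
Thus more than $mK=\Omega(q\min\{N,q\})$ iterations are needed.

**Strongly convex lower bound.** Take $K=\lfloor\kappa/10^{10}\rfloor$, define $m$ as above, and put $T=\lceil mK\log(1/\varepsilon)\rceil$. The instance has $L=\mu=1$, and its condition number is at most $400^2\cdot200^2K\le\kappa$.

Theorem 2 gives $h_t>\varepsilon h_0$ whenever $t<mK\log(10^{-11}/\varepsilon)$. For sufficiently small $\varepsilon$, the number of iterations needed is therefore
$$\Omega\big(\kappa\min\{N,\kappa\}\log(1/\varepsilon)\big).\qquad∎$$
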